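\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Multiple coverings of the plane with concave polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1980 Pach asked for which sets $S$ every sufficiently thick covering of the
plane with translates of $S$ splits into two coverings. We answer this question
for polygons in general position with no acute angle, convex or concave, open or
closed. The answer is an explicit condition on the vertices and sides. If it
holds, then every $O(k)$-fold covering of the plane splits into $k$ coverings.
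If it fails, then there are arbitrarily thick coverings that do not split into
two. The condition is not a local one. It holds on an open set of concave
polygons, each of which has arbitrarily thick indecomposable coverings of finite
point sets.
\end{abstract}

\section{Introduction}

A family of planar sets is an {\em $m$-fold covering} of a set $X$ if each point
of $X$ belongs to $m$ or more of its members. The family may have any
cardinality. For $m=1$ we speak of a {\em covering}.

\begin{defi}
A set $S$ is {\em cover-decomposable} if, for some $m$, all $m$-fold coverings of
the plane with translates of $S$ split into two coverings. It is {\em totally
cover-decomposable} if one $m$ works for the coverings of all subsets of the
plane.
\end{defi}

The problem of describing the cover-decomposable sets is due to Pach \cite{P80};
see \cite{PPT14,DKPPT25} for surveys. Open convex polygons are
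cover-decomposable, by the work of Pach \cite{P86}, Tardos and T\'oth \cite{TT07},
and P\'alv\"olgyi and T\'oth \cite{PT10}. Gibson and Varadarajan \cite{GV11}
showed that their $O(k)$-fold coverings split into $k$ coverings. Kov\'acs and
T\'oth \cite{KT15} proved that closed, centrally symmetric convex polygons are
cover-decomposable, and suggested that the other positive results extend to
closed polygons too. On the other hand, the disc is not cover-decomposable
\cite{PP16}, and neither is any concave quadrilateral \cite{PTT09}.

To describe what is known about general polygons, we need some notation. Let $P$
be a closed simple polygon and $P^\circ$ its interior. If $w$ is a convex vertex
or an inner point of a side, then near $w$ the polygon coincides with $w+C(w)$,
where $C(w)$ is a closed convex wedge or a halfplane. Let $N(w)$ be the set of
{\em outer normals} at $w$, the unit vectors $n$ with $\langle n,x\rangle\le0$
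for all $x\in C(w)$. It is a closed arc shorter than $\pi$, or a single vector.
For a concave vertex $w$, let $N(w)$ consist of the outer normals of the two sides
at $w$.

\begin{defi}
Two convex vertices $v,v'$ form a {\em special pair} if the arcs $N(v)$ and
$N(v')$ have a common interior point and neither contains the other.
\end{defi}

The closest earlier result is that of P\'alv\"olgyi \cite{P10}, building on
\cite{PT10}: an open polygon is totally cover-decomposable if and only if it has
no special pair. He also showed that every concave polygon without parallel sides
has a special pair. This does not answer Pach's question, because an
indecomposable covering of a finite set still has to be extended to the plane.
P\'alv\"olgyi found such an extension in some cases, and left the general case
open \cite{P10,P10t}.

We show that the answer for the plane depends on the distant parts of the polygon.

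\begin{defi}
A special pair is {\em shielded} if its vertices can be labeled $v,v'$ so that
$$w+v'-v\in P^\circ$$
for every $n\in N(v)\cap N(v')$ and every boundary point $w$ with $-n\in N(w)$.
\end{defi}

We say that $P$ is in {\em general position} if no two of its sides and diagonals
are parallel, and $w+v'-v\notin\partial P$ for all vertices $v,v',w$ with
$v\notin\{v',w\}$. For a given number of vertices, the exceptions lie on finitely
many algebraic hypersurfaces. Our main result is the following.

\begin{thm}\label{main}
Let $P$ be a polygon in general position whose interior angles are all at least
$\pi/2$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $P^\circ$ is cover-decomposable.
\item[(ii)] $P$ is cover-decomposable.
\item[(iii)] There is a constant $c_P$ such that, for all $k$, every $c_Pk$-fold
covering of the plane with translates of $P$, or with translates of $P^\circ$,
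splits into $k$ coverings.
\item[(iv)] Every special pair of $P$ is shielded.
\end{itemize}
\end{thm}

Each of the two assumptions on $P$ is used in one direction only.

\begin{thm}\label{positive}
Let $P$ be any polygon. Suppose that every special pair $v,v'$ is shielded, and
its wedges $C(v)$, $C(v')$ have a common interior point. Then statement (iii)
holds.
\end{thm}

\begin{thm}\label{negative}
If a polygon $P$ in general position has a special pair that is not shielded,
then neither $P$ nor $P^\circ$ is cover-decomposable.
\end{thm}

Apart from their apex, the wedges of a special pair lie in a common open
halfplane. So their interiors meet if neither is acute, and Theorem \ref{main}
follows.

For an example, take the concave octagon with vertices
$$(0,0),\ (4,-1),\ (10,5),\ (12,5),\ (32,-15),\ (32,-27),\ (0,-35),\ (-10,-30).$$
Its convex angles are obtuse and it has no parallel sides. The only special pair
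is $v=(0,0)$, $v'=(12,5)$. Their common normals are the upward normals of the
lines with slope in $[-1/4,0]$. The opposite normals occur only at $w=(0,-35)$,
and $w+v'-v=(12,-30)\in P^\circ$. All this survives a small perturbation of the
vertices. Hence {\em all octagons close to this one are cover-decomposable,
although none of them is totally cover-decomposable}.

Theorem \ref{positive} is proved in Section 2. We show that a special pair can
obstruct the coloring only if the critical points of the covering form four small,
almost collinear clusters near each of its two vertices. If the pair is shielded,
then some point of the plane cannot be covered without covering one of these
clusters deeply, so that cluster was not critical after all. Theorem
\ref{negative} is proved in Section 3. Section 4 deals with coverings of other
sets and lists the cases that we cannot decide.

\section{Shielded polygons; Proof of Theorem \ref{positive}}

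\subsection{Wedges in the dual plane}

Following Pach \cite{P86}, we color the translation vectors instead of the
translates. Locally, the vectors $t$ for which $P+t$ contains a given point form a
wedge or a halfplane.

From now on a {\em wedge} is closed and convex, has its apex at the origin, and
has an angle strictly between $0$ and $\pi$. Special pairs of wedges are defined
by their arcs of outer normals, as above. A halfplane belongs to no special pair.
A {\em point set} is a multiset in the plane, of any cardinality, with finite
multiplicities. We write $B(x,s)$ for the closed disc with center $x$ and radius
$s\ge0$.

\begin{defi}
Let $c\ge2$ be an integer. Two families $\A_1,\A_2$ of planar sets are
{\em $c$-separable} if for every point set $T$ and every integer $r\ge1$ there is
a partition $T=T_1\cup T_2$ such that $|A\cap T_i|\ge r$ whenever $A\in\A_i$ and
$|A\cap T|\ge cr$.
\end{defi}

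It is enough to study two families at a time. This idea is from \cite{PT10}.

\begin{claim}\label{combine}
Let $\A_1,\dots,\A_s$ be pairwise $c$-separable. For every $T$ and $r$ there is a
partition $T=T_1\cup\dots\cup T_s$ such that $|A\cap T_i|\ge r$ whenever
$A\in\A_i$ and $|A\cap T|\ge c^{s-1}r$.
\end{claim}

\begin{proof}
We use induction on $s$. The case $s=1$ is trivial. For $s\ge2$, separate $\A_1$
and $\A_2$ by a partition $T=T'\cup T''$, with $c^{s-2}r$ in place of $r$. Since
$c\ge2$, any set with $c^{s-1}r$ points of $T$ has at least $c^{s-2}r$ points in
one of the two parts. Apply the induction hypothesis to $T'$ without $\A_2$, and
to $T''$ without $\A_1$, and unite the corresponding classes.
\end{proof}

The rest of this subsection proves the next lemma. For finite point sets,
statements of this type go back to \cite{PT10}. We need linear bounds, and closed
polygons force us to allow infinite point sets.

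\begin{lem}\label{nonspecial}
Let each of $W,W'$ be a wedge or a closed halfplane.
\begin{itemize}
\item[(i)] Every point set has a $k$-coloring such that each translate of $W$ with
at least $2k$ points contains all colors.
\item[(ii)] If $W,W'$ is not a special pair, then the translates of $W$ and the
translates of $W'$ form $10$-separable families.
\end{itemize}
\end{lem}

We may assume that $W$ and $W'$ are wedges. Indeed, replace a halfplane $H$ by a
wedge in $H$ with one side on $\partial H$, whose angle is so close to $\pi$ that
no special pair arises. Any finite subset of a translate of $H$ can be covered by
a translate of this wedge inside that translate of $H$.

After a linear transformation, $W=\{x\ge0,\ y\ge0\}$. Given a point set $T$, fix
linear orders $<_x$ and $<_y$ on it that refine the orders by the two coordinates.
We say that $p$ {\em dominates} $t$ if $t<_xp$ and $t<_yp$. The wedge $W'$ is
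defined by two inequalities of the form $\lambda\ge0$, where
$\lambda=\alpha x+\beta y$. Call $\lambda$ {\em positive} if $\alpha,\beta>0$,
{\em negative} if $\alpha,\beta<0$, and {\em mixed} otherwise.

Suppose that none of $p^-<_xp<_xp^+$ dominates another, and that $t$ is dominated
by $p$ but not by $p^-$ or $p^+$. Then $p^-<_xt<_xp<_xp^+$ and
$p^+<_yt<_yp<_yp^-$. Therefore
\begin{equation}\label{between}
\begin{array}{ll}
\lambda(t)\ge\lambda(p)&\text{if $\lambda$ is negative,}\\
\lambda(t)\ge\min\{\lambda(p^-),\lambda(p^+)\}&\text{if $\lambda$ is mixed.}
\end{array}
\end{equation}

\begin{claim}\label{finite}
For finite point sets, Lemma \ref{nonspecial} holds with $k$ in place of $2k$, and
with $8$ in place of $10$.
\end{claim}

\begin{proof}
(i) We use the standard sweep. Insert the points in decreasing $<_x$ order, and
give different colors to the first $k$. Whenever a later point enters the set of
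the $k$ largest points in $<_y$, it receives the color of the point it displaces.
A translate of $W$ with at least $k$ points contains the $k$ largest points of
some stage.

(ii) By exchanging $W$ and $W'$ if necessary, we may assume that no functional of
$W'$ is positive and at most one is negative. To see this, if the wedges are
nested, let $W$ be the larger one. Otherwise their arcs have disjoint interiors,
so no functional is positive. Both functionals are negative only if the arc of
$-W'$ lies in the interior of the arc of $W$, and this cannot happen for both
orders of the wedges.

We first find, in any finite $T$, a set $S$ that meets every translate of $W$ with
at least three points, such that every translate $E$ of $W'$ satisfies
\begin{equation}\label{third}
|E\cap T|\le 3\,|E\cap(T\setminus S)|+5.
\end{equation}
Let $p_1<_x\dots<_xp_l$ be the undominated points, and form the pairs $p_1p_2$,
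$p_3p_4,\dots$. From each pair {\em select} a point on which the negative
functional is smallest, or either point if there is no negative functional. In the
spirit of \cite{P86}, call $p_i$ {\em rich} if there is a point $t_i$ whose set of
dominators among $p_1,\dots,p_l$ is $\{p_i\}$ or $\{p_i,p_{i+1}\}$. Let $S$
consist of the selected and the rich points.

Take a translate of $W$ with at least three points. The points $p_i$ in it are
consecutive. If there are at least three of them, then one is selected. Otherwise
the translate contains a dominated point with all its dominators, so it contains a
rich point.

The indices $i$ for which $p_i$ satisfies the mixed inequalities of $E$ form an
interval $J$. All but at most five points $p_i\in E\cap S$ have $i-2,i+3\in J$.
Consider such a point. If it is rich, then $t_i\in E$ by \eqref{between}, applied
with $p^-=p_{i-1}$ and $p^+=p_{i+2}$. Otherwise it is selected, and its partner
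$p_j$ lies in $E$. Then either $p_j\notin S$, or $p_j$ is rich and $t_j\in E$. In
each case we found a point of $E\cap(T\setminus S)$, and no point is found more
than twice. This proves \eqref{third}.

Now color $T$ with $3r$ colors as in (i), and form $r$ groups of three color
classes. Construct $S$ in each group, and let $T_1$ be the union of these $r$
sets. A translate of $W$ with at least $3r$ points has at least $r$ in $T_1$.
Summing \eqref{third} over the groups, we see that a translate of $W'$ with at
least $8r$ points has at least $r$ outside $T_1$.
\end{proof}

Given $T$ and a positive integer $M$, call a translate of a wedge {\em heavy} if
it has at least $M$ points of $T$. Call it {\em finite} or {\em infinite}
according to the number of these points.

\begin{claim}\label{infinite}
Suppose that $W,W'$ is not a special pair ($W=W'$ is allowed), and let $r\le M$.
There is an $r$-colored set $S\subset T$ such that
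\begin{itemize}
\item[(a)] every heavy translate of $W'$ contains all $r$ colors, or contains a
finite heavy translate of $W'$;
\item[(b)] every heavy translate of $W$ has at least $M-r$ points of
$T\setminus S$.
\end{itemize}
\end{claim}

\begin{proof}
We first find a countable family $\E$ of infinite translates of $W$ such that
every heavy translate contains a finite heavy translate or a member of $\E$. Write
$W(a,b)$ for the translate with apex $(a,b)$. Put in $\E$ the infinite translates
with rational apex. For each rational $b$, also put in $W(a,b)$ for the largest
$a$ that makes it infinite, if there is a largest one.

Let $W(a,b)$ be infinite. If its interior has infinitely many points, then it
contains a heavy translate with rational apex. Otherwise one of its open boundary
rays has infinitely many points. Suppose that it is the vertical one. Then
$W(a,b')$ is heavy for some rational $b'>b$, and it is finite or belongs to $\E$.
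We add to $\E$ the analogous translates for horizontal rays. Define $\E'$ for $W'$
in the same way.

An {\em $M$-set} is an $M$-element subset of $T$ that is the intersection of a
final segment of $<_x$ and a final segment of $<_y$. Every finite heavy translate
of $W$ contains one. Let $F$ be the union of the $M$-sets. Each point of $F$ has
fewer than $M$ dominators, all of them in $F$. Call their number its {\em level}.

For $s\in T$, only finitely many points that are not dominated by $s$ share an
$M$-set with $s$. Indeed, the $M$-sets containing $s$ intersect $\{t:t>_xs\}$ in
nested sets of size at most $M$, and the same is true for $\{t:t>_ys\}$.

List the members of $\E$, and list the pairs $(E,\gamma)$, where $E\in\E'$ and
$\gamma$ is a color. We work through the two lists alternately. For a member of
$\E$, we reserve $M$ of its points not yet in $S$; they will never be put in $S$.
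For a pair $(E,\gamma)$ such that $E$ has no point of color $\gamma$ so far, we
add to $S$ a new, unreserved point $s\in E$ and give it color $\gamma$. We choose
$s$ so that every earlier point of $S$ sharing an $M$-set with $s$ dominates $s$.
This excludes only finitely many choices. Property (a) is clear. For (b), we make
sure that each $M$-set has at most $r$ points of $S$.

\smallskip
Case 1. $W\subset W'$. Then $E$ contains all dominators of $s$. Hence the points
of $S$ in one $M$-set have different colors.

\smallskip
Case 2. $W\not\subset W'$. Then no functional of $W'$ is positive. We show that
each $E\in\E'$ has infinitely many points that dominate only finitely many points
of $F$. This is clear if $E$ has infinitely many points outside $F$. Otherwise
take the largest level on which $E$ has infinitely many points, and let $L$ be the
set of these points. None of them dominates another.

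All but finitely many $p\in L$ have $M$ points of $L$ on both sides in $<_x$. For
such a $p$, choose $M$ points on each side, and let $p^-$ and $p^+$ be the
outermost ones. A point $t\in F$ dominated by $p$ is dominated by neither $p^-$
nor $p^+$, since it has fewer than $M$ dominators. So $t\in E$ by \eqref{between}.
Its level is larger than that of $p$, hence there are only finitely many such $t$.

We always choose $s$ among these points. Then we can also avoid the finitely many
points of $F$ dominated by earlier points of $S$. Thus each $M$-set has at most
one point of $S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonspecial}]
By compactness, Claim \ref{finite} holds for arbitrary point sets, provided that
we consider only finite translates. For (i), apply Claim \ref{infinite} with
$W'=W$, $r=k$, $M=2k$, and then Claim \ref{finite} to $T\setminus S$.

For (ii), apply Claim \ref{infinite} with $M=10r$, and give the resulting set to
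$W'$. On the remaining points apply it again, with $M=9r$ and the wedges
exchanged, and give the resulting set to $W$. Consider a translate of either wedge
with at least $10r$ points. If it has not received $r$ points so far, then it
contains a translate of the same wedge with finitely many, but at least $8r$,
unassigned points. Distribute the unassigned points by Claim \ref{finite}.
\end{proof}

\subsection{Some properties of special pairs}

For a special pair, the families of all translates are not separable. We now
examine which sets of apices can be responsible for this.

Fix two wedges $W_1,W_2$ such that no two of their four sides are parallel, and
let $\A_i$ be a family of translates of $W_i$. Call a planar set $X$
{\em $c$-good} if the members of $\A_1$ and of $\A_2$ with apex in $X$ form
$c$-separable families, and {\em $c$-bad} otherwise. A $2$-bad set contains at
least two apices from each family, since a single wedge can be given any $r$ of
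its points. The constants below may depend on $W_1,W_2$, but not on $\A_1,\A_2$.

\begin{lem}\label{center}
For every $c$ and $0<\eta\le1/2$ there is a $c'\ge c$ with the following property.
If there is a point $o$ such that $X\cap B(x,\eta|x-o|)$ is $c$-good for all
$x\ne o$, then $X$ is $c'$-good.
\end{lem}

\begin{proof}
Let $o$ be the origin and $L$ a large integer. Divide the rest of the plane into
{\em boxes}, by $L$ equal sectors and by the annuli
$2^{j/L}\le|x|<2^{(j+1)/L}$, $j\in\mathbb Z$. Choose a point $x_R$ in each box
$R$. Then $R\subset B(x_R,10|x_R|/L)$.

A translate of a wedge is {\em close} to $R$ if its apex is in
$B(x_R,\eta|x_R|)$. Each translate is close to a bounded number of boxes. If $L$
is large and a translate is not close to $R$, then at most one of its two boundary
lines meets $B(x_R,10|x_R|/L)$. So it misses $R$, or it intersects $R$ in the same
set as one of its two defining halfplanes does.

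Let $T$ and $r$ be given. For each of the four functionals defining $W_1$ and
$W_2$, order the points of each box by its value, breaking ties arbitrarily. Mark
the points that are followed by fewer than $r$ others. Let $U$ be the set of
marked points. It has at most $4r$ points in each box. We define $T=T_1\cup T_2$
in three steps.

\smallskip
1. Divide the points at the origin as evenly as possible.

\smallskip
2. In each box $R$, apply Claim \ref{combine} to the unmarked points and to six
families: for $i=1,2$, the members of $\A_i$ with apex in $X$ that are close to
$R$, and the translates of each of the two defining halfplanes of $W_i$. These are
pairwise $\max\{c,10\}$-separable, by the assumption and Lemma \ref{nonspecial}.
The three classes belonging to $W_i$ go to $T_i$.

\smallskip
3. Split $U$ into at most $4rL(L+1)$ sequences, each lying in one sector, in which
the norm at least doubles from term to term. This is done by fixing the sector,
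the index of the annulus modulo $L+1$, and the position of the point in a list of
the marked points of its box. The sequences may be infinite in either direction.

In one sequence, the differences of consecutive terms lie in an angle of size
$6\pi/L$. If $L$ is large, then three of the four functionals are therefore
monotone along the sequence. Let $\lambda$ be the fourth one, and suppose that it
belongs to $W_j$. Match consecutive terms, leaving out at most the first and the
last term. From each pair put a point with the larger value of $\lambda$ in $T_j$,
and the other point in $T_{3-j}$.

A translate $A$ of $W_i$ meets the sequence in an interval of terms if $i\ne j$.
If $i=j$, it meets it in those terms of an interval on which $\lambda$ is at least
some constant. In both cases each point of $A\setminus T_i$ in the sequence, with
at most two exceptions, has its partner in $A\cap T_i$. Hence
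\begin{equation}\label{marked}
|A\cap U|\le2|A\cap T_i|+8rL(L+1).
\end{equation}

Now suppose that $A\in\A_i$ has its apex in $X$ and $|A\cap T_i|<r$. By step 1 it
has at most $2r$ points at the origin. By step 2 it has at most $br$ points in
each box, where $b=\max\{c,10\}^5+4$. So it has $O(r)$ points in the boxes to
which it is close. If it has $s$ points in another box, then at least
$\min\{s,r\}\ge s/b$ of them are marked. By \eqref{marked}, $|A\cap T|=O(r)$, as
required.
\end{proof}

\begin{claim}\label{twosets}
For every $c$ and $0<\eta\le1$ there is a $c'\ge c$ such that every bounded
$c'$-bad set $X$ has two $c$-bad subsets $Y,Y'$ whose diameters are at most
$\eta\dist(Y,Y')$.
\end{claim}

\begin{proof}
Take $c'$ from Lemma \ref{center}, with $\eta'=\eta/10$ in place of $\eta$. Let
$s$ be the infimum of the diameters of the $c$-bad subsets of $X$. Choose $c$-bad
sets $Y_j\subset X$ with $\diam Y_j\to s$, and points of $Y_j$ converging to a
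point $o$. By the lemma, $Y'=X\cap B(x,\eta'|x-o|)$ is $c$-bad for some $x\ne o$.
Then $s\le2\eta'|x-o|$, so $Y_j\subset B(o,3\eta'|x-o|)$ for large $j$. Take
$Y=Y_j$.
\end{proof}

\begin{defi}
For four distinct points $x_1,\dots,x_4$, put $r_1=|x_2-x_1|$,
$r_2=r_3=|x_3-x_2|$ and $r_4=|x_4-x_3|$. Let $u$ be a unit vector. The points form
a {\em $(u,\delta)$-quadruple} if each vector $x_{i+1}-x_i$ makes an angle less
than $\delta$ with $u$, and $r_2\le\delta\min\{r_1,r_4\}$.
\end{defi}

\begin{lem}\label{four}
Let a number $0<\delta(u)<1$ be given for every unit vector $u$. There are an
integer $c$ and a finite set $V$ of unit vectors with the following property.
Every bounded $c$-bad set $X$ contains a $(u,\delta(u))$-quadruple
$x_1,\dots,x_4$ with $u\in V$, such that each $x_i$ lies in a $2$-bad set
$Y_i\subset X$ with $\diam Y_i\le\delta(u)^2r_i$.
\end{lem}

\begin{proof}
Choose a finite $V$ such that the open arcs of radius $\delta(u)/2$ around the
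vectors $u\in V$ cover the unit circle. Choose
$\eta\le\min_{u\in V}\delta(u)^2$ so small that, for any $Y,Y'$ as in Claim
\ref{twosets}, there is a $u\in V$ making an angle less than $\delta(u)$ with all
vectors from $Y$ to $Y'$. Call one such $u$ the {\em label} of $(Y,Y')$. Starting
from $2$, iterate the map $c\mapsto c'$ of the claim $2|V|+1$ times, and let $c$
be the result.

Apply the claim repeatedly, beginning with $X$. If the label of the current pair
$(Y,Y')$ appears for the first time, continue in $Y'$. If it appears for the
second time, continue in $Y$. Within $2|V|+1$ steps some label $u$ appears for the
third time. Let $Y_1$ be the set $Y$ at its first appearance, $Y_4$ the set $Y'$
at its second appearance, and $(Y_2,Y_3)$ the pair at its third appearance. Any
points $x_i\in Y_i$ have the required properties.
\end{proof}

Shielding is used only in the next claim.

\begin{claim}\label{pin}
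Let $P$ be as in Theorem \ref{positive}, let $v,v'$ be a special pair, and let $u$
be a unit vector. If $\delta$ is small enough, then one of the following holds for
every $(u,\delta)$-quadruple of diameter at most $\delta$.
\begin{itemize}
\item[(a)] There is a point $q$ such that every translate of $P$ containing $q$
contains one of the eight discs $B(x_i+v,\delta r_i)$, $B(x_i+v',\delta r_i)$.
\item[(b)] $B(x_i-x_j,2\delta r_2)\subset C(w)$ for some $w\in\{v,v'\}$ and
$\{i,j\}=\{2,3\}$.
\end{itemize}
\end{claim}

\begin{proof}
Label the pair as in the definition of shielding. If $u$ or $-u$ is interior to
$C(v)$ or $C(v')$, then (b) holds for small $\delta$. Otherwise the two wedges,
whose interiors meet, lie on the same side of the line $\mathbb Ru$. So there is
an $n\in N(v)\cap N(v')$ perpendicular to $u$.

For each convex vertex $w$ with $n\in N(w)$, intersect the interior of $C(w)$ with
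the line $\langle n,x\rangle=-1$. We get an open interval $I(w)$. It is bounded if
$n$ is interior to $N(w)$, and it is a halfline otherwise. A bounded $I(w)$ meets
every other $I(w')$. Indeed, the two arcs have a common interior point, so the
wedges are nested or form a special pair, and in both cases their interiors meet.

Two halflines of the same direction also meet. By Helly's theorem on the line,
applied once for each direction, there are two points $e_2,e_3$ such that every
$I(w)$ contains one of them. The intervals are open, so we may take $e_2\ne e_3$.
After multiplying both by a positive number, and possibly exchanging them, we have
$e_3-e_2=u$. Put
$$e_1=-u,\qquad e_4=u,\qquad q=x_2+v-r_2e_2.$$
As $\delta\to0$, we have
\begin{equation}\label{dirs}
x_i+v=q+r_i(e_i+o(1))\qquad(i=1,2,3,4).
\end{equation}

Suppose that for a sequence $\delta\to0$ there are quadruples and translates $P+t$
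that contain $q$ but none of the eight discs. We may assume that $q-t$ converges
to a point $w\in P$. Shifted by $-t$, the discs shrink to the points $w$ and
$w+v'-v$, so neither point is in $P^\circ$. Thus $w$ is a boundary point, and
$-n\notin N(w)$ because the pair is shielded.

Let $C=C(w)$, unless $w$ is a concave vertex. In that case $P-w$ is the union of
two halfplanes near the origin, and we let $C$ be one that contains $q-t-w$ along
a subsequence. In both cases $C$ is a convex cone, $q-t\in w+C$, the polygon
contains $w+C$ near $w$, and $-n$ is not an outer normal of $C$.

If $n$ is an outer normal of $C$, then $e_2$ or $e_3$ is interior to $C$. If not,
then the interior of $C$ meets the line $\mathbb Ru$, so it contains $e_1$ or
$e_4$. Let $e_i$ be interior to $C$. By \eqref{dirs}, eventually
$B(x_i+v,\delta r_i)\subset q+C\subset t+w+C$. Hence this disc lies in $P+t$, a
contradiction.
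\end{proof}

\subsection{Coloring the translates}\label{coloring}

Now we prove Theorem \ref{positive}. First we fix some constants, all depending
only on $P$.

For a convex vertex $v$, let $g_v$ be the center of the unit disc inscribed in
$C(v)$. Choose $0<\theta\le1/4$ such that $4\theta|g_v|\le1$ for all $v$. We also
require that if a disc $B(y,s)$ lies in the union of the two halfplanes at a
concave vertex, then $B(y,4\theta s)$ lies in one of them. This holds for small
$\theta$, since a point near both complementary halfplanes is near their
intersection.

There is a $\kappa_0$ such that, for all small $\eps$, a disc of radius $2\eps$
meets at most two sides of $P$, and if it meets two, then they have a common
vertex within distance $\kappa_0\eps$ of its center. Put $\kappa=2\kappa_0+2$.

Let $v,v'$ be a special pair. Since its wedges have a common interior point, the
four endpoints of their arcs lie in an open halfcircle. They are distinct, so no
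two of the four sides are parallel. For each $u$ choose
$\delta(u)\le\min\{\theta/5,1/\kappa\}$ for which Claim \ref{pin} holds, and apply
Lemma \ref{four} to the wedges $-C(v)$ and $-C(v')$. Let $c\ge10$ be at least the
resulting constant for every special pair. Let $\eps>0$ be sufficiently small; in
particular, $\kappa\eps\le\delta(u)$ for every special pair and every $u$ in its
finite set $V$.

Partition the plane into square {\em cells} of diameter $\eps$. We say that $P+t$
belongs to the cell containing $t$. There is a constant $K$ such that the
translates containing any given point belong to at most $K$ cells. Finally, let
$\nu$ be the total number of sides and convex vertices of $P$, and put
$$m=4c^{\nu-1}k.$$

Consider an $8Km$-fold covering of the plane with translates of $P$ or of
$P^\circ$. We may assume that no translate occurs more than $8Km$ times. In the
open case we work with the closures of the translates. Every point lies in at
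least $8m$ members of the covering that belong to one cell.

\medskip
\noindent{\bf Test discs.}
Define the {\em depth} of a point $z$ as
$$\rho(z)=\sup\{s\in[0,\eps]:\ B(z,s)\text{ lies in $m$ members belonging to
one cell}\}.$$
This function is $1$-Lipschitz, and in the open case it is positive everywhere. By
Zorn's lemma there is a maximal set $Z$ such that
\begin{equation}\label{net}
|z-z'|>\theta\min\{\rho(z),\rho(z')\}\qquad\text{for all distinct }z,z'\in Z.
\end{equation}
Every point is within distance $\theta\rho(z)$ of some $z\in Z$. So the discs
$D_z=B(z,2\theta\rho(z))$, $z\in Z$, cover the plane, and in the open case so do
their interiors. It is enough to color the translates so that each $D_z$ is
contained in translates of all $k$ colors.

For each $z\in Z$, choose a cell $Q_z$ and $m$ members belonging to it that
contain $B(z,\rho(z)/2)$. Let $P+t_0$ be one of them. For every $t\in Q_z$, the
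disc $B(z,\rho(z)/2)-t$ lies in $B(z-t_0,2\eps)$. Inside the latter disc, $P$
coincides with a set $G$ of one of three forms:
\begin{itemize}
\item $v+C(v)$ for a convex vertex $v$, if the disc meets both sides at $v$;
\item the union of two halfplanes, if it meets both sides at a concave vertex;
\item a translate of the halfplane of a side, in all other cases.
\end{itemize}
In the second case, replace $G$ by one of the two halfplanes that contains
$D_z-t$ for at least $m/2$ of the chosen members $P+t$. The {\em type} of $z$ is
the convex vertex or the side that now defines $G$. Put
$$A_z=\{t:\ D_z-t\subset G\}.$$
Then $A_z\cap Q_z$ contains at least $m/2$ translation vectors of the covering,
and $D_z\subset P+t$ for every $t\in A_z\cap Q_z$.

If the type of $z$ is a side, then $A_z$ is a halfplane. If it is a vertex $v$,
then $A_z$ is the translate of $-C(v)$ with apex $a_z=z-v-2\theta\rho(z)g_v$. By
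the choice of $\theta$, the Lipschitz property and \eqref{net}, distinct points
$z,z'$ of type $v$ satisfy
\begin{equation}\label{apex}
|z-v-a_z|\le\frac{\rho(z)}2,\qquad
|a_z-a_{z'}|\ge\frac{|z-z'|}2>\frac\theta2\min\{\rho(z),\rho(z')\}.
\end{equation}

Fix a cell $Q$. For each type $\tau$, let $\A_\tau$ be the family of the sets
$A_z$, where $z$ has type $\tau$ and $Q_z=Q$.

\begin{claim}\label{key}
The families $\A_\tau$ are pairwise $c$-separable.
\end{claim}

\begin{proof}
By Lemma \ref{nonspecial}, only a special pair $v,v'$ needs attention. Let $X$ be
the set of apices of $\A_v\cup\A_{v'}$. Each of them is within distance
$(\kappa_0+1/2)\eps$ of $Q$, so $\diam X\le\kappa\eps$.

Suppose that $X$ is $c$-bad. Take $u$, $x_i$ and $Y_i$ from Lemma \ref{four}, and
write $\delta=\delta(u)$. For each $i$ and each $w\in\{v,v'\}$, the set $Y_i$
contains two apices of $\A_w$. Of the two corresponding points of $Z$, let
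$z_{i,w}$ be one of smaller depth. By \eqref{apex},
$$\rho(z_{i,w})<\frac2\theta\,\delta^2r_i<\frac{\delta r_i}2<\eps,\qquad
|z_{i,w}-(x_i+w)|\le\Bigl(1+\frac1\theta\Bigr)\delta^2r_i<\frac{\delta r_i}2.$$
Thus the disc $B_{i,w}=B(z_{i,w},\delta r_i/2)$ lies in $B(x_i+w,\delta r_i)$, and
by the definition of depth,
\begin{equation}\label{shallow}
\text{no $B_{i,w}$ is contained in $m$ members belonging to one cell.}
\end{equation}

The quadruple has diameter at most $\delta$, so Claim \ref{pin} applies. In case
(a), the point $q$ lies in $8m$ members belonging to one cell. At least $m$ of
them contain the same disc $B_{i,w}$, contradicting \eqref{shallow}.

In case (b) we have $B_{i,w}\subset z_{j,w}+C(w)$. Each of the $m$ members $P+t$
chosen for $z_{j,w}$ satisfies $z_{j,w}-t\in w+C(w)$, so
$B_{i,w}-t\subset w+C(w)$. This disc is within distance $O(\eps)$ of $w$, so it
lies in $P$ if $\eps$ is small. Again we have contradicted \eqref{shallow}.
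\end{proof}

Let $T$ be the set of translation vectors in $Q$. Since $m/2=c^{\nu-1}\cdot2k$,
Claims \ref{key} and \ref{combine} give a partition of $T$ into classes $T_\tau$
such that every member of $\A_\tau$ has at least $2k$ points of $T_\tau$. Color
each $T_\tau$ with $k$ colors by Lemma \ref{nonspecial}(i), and do the same in
every cell. Then each $A_z\cap Q_z$ contains all colors, so each $D_z$ lies in
translates of all colors. Theorem \ref{positive} follows, with
$c_P=32Kc^{\nu-1}$. \hfill$\Box$

\section{Indecomposable coverings; Proof of Theorem \ref{negative}}

Let $P$ be in general position, and let $v,v'$ be a special pair that is not
shielded. Put $d=v'-v$, $C=C(v)$ and $C'=C(v')$.

\begin{claim}\label{free}
There are a vector $n$ interior to both $N(v)$ and $N(v')$, and boundary points
$w,w'$ that are not concave vertices, such that
$$-n\in N(w)\cap N(w'),\qquad w+d\notin P,\qquad w'-d\notin P.$$
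\end{claim}

\begin{proof}
At first we allow any $n\in N(v)\cap N(v')$. If $\langle n,d\rangle\ge0$, then a
suitable $w'$ exists: among the points of $P$ minimizing $\langle n,x\rangle$,
take the extreme one in direction $-d$. Similarly, $w$ exists if
$\langle n,d\rangle\le0$. So we have both points if $\langle n,d\rangle$ vanishes
somewhere on the arc $N(v)\cap N(v')$.

Otherwise label the pair so that $\langle n,d\rangle>0$ on this arc. Since the
pair is not shielded, there are $n$ and $w$ with $-n\in N(w)$ and
$w+d\notin P^\circ$. Suppose that $w+d\in\partial P$. We have $w\ne v$, because
$-n\notin N(v)$. By general position, neither $w$ nor $w+d$ is a vertex. The
vertices of a special pair are not adjacent, so $d$ is parallel to no side. Thus
$w$ and $w+d$ are inner points of two different, nonparallel sides, and a small
shift of $w$ along its side gives $w+d\notin P$. If $w$ is a concave vertex, move
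it slightly into the side with normal $-n$.

Finally, if $n$ is an endpoint of $N(v)\cap N(v')$, then it is the outer normal of
a side, so $-n$ is not. Hence $-n$ is interior to $N(w)$ and $N(w')$, and we can
rotate $n$ slightly into the interior of the arc.
\end{proof}

Let $\ell$ be the line $\langle n,x\rangle=0$. The sets $I=(n+C)\cap\ell$ and
$I'=(n+C')\cap\ell$ are bounded segments, and neither contains the other. Choose
an inner point $p$ of $I$ outside $I'$, and an inner point $p'$ of $I'$ outside
$I$. The next claim is P\'alv\"olgyi's construction \cite{P10}, with the covered
points placed on $\ell$.

\begin{claim}\label{recursion}
For all integers $i,j\ge0$ with $i+j>0$ there are finite sets $T$ in the plane and
$A,A'\subset\ell$ with the following properties.
\begin{itemize}
\item[(a)] Each point of $A$ is interior to exactly $i$ of the wedges $t+C$,
$t\in T$, and lies outside the others. The same holds for $A'$, with $j$ and $C'$.
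\item[(b)] For every red-blue coloring of $T$, some point of $A$ lies in no blue
wedge $t+C$, or some point of $A'$ lies in no red wedge $t+C'$.
\end{itemize}
\end{claim}

\begin{proof}
If $i=0$, take $A=\{0\}$ and $T=A'=\emptyset$. The case $j=0$ is symmetric.
Otherwise take the point $t=n$, a very small homothetic copy of the construction
for $(i-1,j)$ translated by $p$, and one for $(i,j-1)$ translated by $p'$. The
wedges of each copy cut $\ell$ in short segments, so they miss the points of $A$
and $A'$ in the other copy. The wedge $n+C$ contains the points of $A$ in the
first copy only, and $n+C'$ contains the points of $A'$ in the second copy only.
This gives (a). For (b), use the first copy if the point $n$ is red, and the
second if it is blue.
\end{proof}

Given $m$, take $i=j=m$ and shrink the construction into a sufficiently small
neighborhood of the origin. The translates $P+t$, $t\in T$, form an indecomposable
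$m$-fold covering of
$$Z=(A+v)\cup(A'+v'),$$
and so do their interiors.

\begin{claim}\label{extend}
Every point $q\notin Z$ is interior to a translate of $P$ disjoint from $Z$.
\end{claim}

\begin{proof}
Fix $\Delta>0$ such that $P$ coincides with the corresponding wedge or halfplane
within distance $3\Delta$ of each of $v,v',w,w'$, and has no point within distance
$3\Delta$ of $w+d$ or $w'-d$. We may assume that $A\cup A'\subset B(0,\Delta/2)$.

First let $q=v+x$ with $|x|\le\Delta$. In each of the following three cases, $y$
is chosen very close to $x$.

\smallskip
Case 1. $\langle n,x\rangle>0$. Choose $y$ with $\langle n,y\rangle>0$ such that
$x$ is interior to $y+C(w)$, and take $P+v+y-w$. It misses $A+v$ because $y+C(w)$
misses $\ell$. It misses $A'+v'$ because $P$ has no point near $w+d$.

\smallskip
Case 2. $\langle n,x\rangle<0$. Choose $y$ with $\langle n,y\rangle<0$ such that
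$x$ is interior to $y+C$, and take $P+y$. Both $y+C$ and $y+C'$ miss $\ell$.

\smallskip
Case 3. $x\in\ell\setminus A$. Take $P+y$, where $y=x+s(n-p)$ and $s>0$ is small.
The wedges $y+C$ and $y+C'$ meet $\ell$ in $x+s(I-p)$ and $x+s(I'-p)$. The first
segment has $x$ as an inner point and misses $A$. The second does not contain $x$,
so it misses $A'$.

\smallskip
Points within distance $\Delta$ of $v'$ are treated in the same way, using $w'$
and $p'$.

For any other $q$, we first find a translate that contains $q$ and misses $v$ and
$v'$. We need a point $b\in P$ such that $b+v-q$ and $b+v'-q$ are outside $P$. If
$q$ is not on the segment $vv'$, let $b$ maximize a linear functional that is
positive on $v-q$ and $v'-q$. If $q$ is on the segment, then by general position
one of the two supporting lines of $P$ parallel to $d$ meets $P$ in a single
point, and we take this point as $b$. After a small shift, $b\in P^\circ$.

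By compactness, the interiors of finitely many such translates cover all points
whose distance from $\{v,v'\}$ is between $\Delta$ and $2\diam P$. If the
construction was shrunk enough, then these translates miss $Z$. For points even
farther away, every translate containing them misses $Z$.
\end{proof}

To the translates $P+t$, $t\in T$, add all translates of $P$ disjoint from $Z$. By
Claim \ref{extend}, every point outside $Z$ is interior to infinitely many of
them. We obtain an $m$-fold covering of the plane, with the closed translates as
well as with the open ones. It cannot be split into two coverings, not even on
$Z$. This proves Theorem \ref{negative}. \hfill$\Box$

\section{Remarks; Other sets and other polygons}

1. In Section \ref{coloring}, the assumption that the whole plane is covered is
needed only for special pairs. If a closed polygon has no special pair, then we
can take $Z$ to be any covered set and $D_z=\{z\}$, and Claim \ref{key} follows
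directly from Lemma \ref{nonspecial}. On the other hand, Claim \ref{recursion}
works for every special pair. So P\'alv\"olgyi's characterization extends to closed
polygons: a closed polygon is totally cover-decomposable if and only if it has no
special pair, and then all of its $O(k)$-fold coverings split into $k$ coverings.
This applies to all closed convex polygons, as expected in \cite{KT15}.

\medskip
\noindent
2. We have not solved Pach's problem for all polygons. Theorems \ref{positive} and
\ref{negative} leave two classes undecided. In the first, every special pair is
shielded, but the wedges of some special pair have disjoint interiors. This
requires an acute angle, and the proof of Claim \ref{pin} does not apply. In the
second, some special pair is not shielded, but the polygon is not in general
position, so Claims \ref{free} and \ref{extend} may fail.

\end{document}
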